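\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{lemma}{Lemma}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcounter{mysection}
\newcommand{\mysection}[1]{\refstepcounter{mysection}\par\bigskip{\bf\arabic{mysection}.\,\,#1.} }

\begin{document}

\begin{center}
{\large\bf A short self-contained proof of Bernik's theorem\\
without monotonicity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\mysection{Introduction}
Let $n\ge1$ and let $P_n$ be the additive group of polynomials
$P=a_nx^n+\dots+a_0$ with integer coefficients. We write
$H(P)=\max_k|a_k|$ for the height of $P$ and $|A|$ for the Lebesgue
measure of $A\subset\RR$. The notation $X\ll Y$ stands for $X\le CY$,
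where $C>0$ depends only on $n$ and on an interval $I$ fixed in
Section~\ref{s:sub}. For a positive function $\Psi$, let $W_n(\Psi)$
consist of the real $x$ for which
\begin{equation}\label{e:main}
|P(x)|<\Psi(H(P))
\end{equation}
has infinitely many solutions $P\in P_n\setminus\{0\}$.

\smallskip

{\bf The problems of Mahler and Baker.}
Mahler \cite{Mah} conjectured that $W_n(\Psi)$ is a null set when
$\Psi(h)=h^{-w}$ with $w>n$, and Sprind\v{z}uk \cite{Spr} proved it.
Baker \cite{Bak} sharpened this result and suggested that, for
monotonic $\Psi$, the right condition is
\begin{equation}\label{e:sum}
\sum_{h=1}^\infty h^{n-1}\Psi(h)<\infty.
\end{equation}
For such $\Psi$ the condition is sufficient by Bernik \cite{Bern} and
necessary by Beresnevich \cite{B99}. Beresnevich \cite{B05} then
showed that Bernik's theorem holds without monotonicity.

\begin{theorem}[Beresnevich]\label{t:1}
If $\Psi$ is any positive function satisfying {\rm(\ref{e:sum})},
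then $|W_n(\Psi)|=0$.
\end{theorem}

{\bf Earlier proofs and the present one.}
The proof in \cite{B05} has three cases, according to the size of
$|P'(x)|$. The medium case needs essential and non-essential intervals
and a lemma from \cite{B02}. The small case is quoted from Bernik,
Kleinbock and Margulis \cite{BKM}, whose theorem rests on the
quantitative non-divergence method of Kleinbock and Margulis
\cite{KM}. The extension to non-degenerate curves by Budarina and
Dickinson \cite{BD} depends on that method too.

The proof below uses only linear algebra, calculus and the
Borel--Cantelli Lemma. In particular, it does not assume
Sprind\v{z}uk's theorem. There are two simplifications. First, a
polynomial of height $H$ has a coefficient divisible by $H$, so it
lies in one of $n+1$ subgroups of $P_n$ of index $H$. This observation
removes the medium case. Second, the estimate for the small case is
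proved by a single choice of a maximal interval. This replaces both
the induction over chains of subgroups and the covering theorem used
in \cite{KM}.

Several ingredients are borrowed. Splitting by the size of $P'$ goes
back to \cite{Bern}, and Lemma~\ref{l:big} is an integral form of the
monotonicity argument in \cite[\S3]{B05}. Applying
Lemma~\ref{l:remez} to the covolumes of all sublattices is the idea of
Margulis and Dani that was developed in \cite{KM}. Wronskians are used
to bound such covolumes in \cite{BBG}. Lemma~\ref{l:gram}(i), and its
use with weights whose exponent is quadratic in the rank, appear in
Eskin, Margulis and Mozes \cite{EMM}. The same inequality underlies
the Harder--Narasimhan filtration, by means of which de~Saxc\'e
\cite{Sax} gave another proof of the estimate of \cite{KM}. His paper
is the closest in spirit to Section~\ref{s:proof}.

\mysection{Subcases of Theorem~\ref{t:1}}\label{s:sub}
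Let $P_n^+$ be the set of non-zero $P\in P_n$ such that $H(P)=|a_k|$
for some $k\ge1$. Define $W_n^+(\Psi)$ like $W_n(\Psi)$, but with
solutions in $P_n^+$. Suppose that $x\ne0$ lies in
$W_n(\Psi)\setminus W_n^+(\Psi)$. Then infinitely many solutions of
(\ref{e:main}) have $H(P)=|a_0|$. Their reversed polynomials
$t^nP(1/t)$ have the same heights and belong to $P_n^+$, so
$1/x\in W_n^+(m\Psi)$ for any integer $m\ge|x|^{-n}$. Each $m\Psi$
satisfies (\ref{e:sum}), and $x\mapsto1/x$ preserves null sets. It is
therefore enough to prove that (\ref{e:sum}) implies
$|W_n^+(\Psi)\cap I|=0$ for every closed interval $I$ of length $1$.

Fix such an $I$. For $H\in\NN$, let $B(H)$ be the set of $x\in I$ at
which some $P\in P_n^+$ of height $H$ satisfies (\ref{e:main}) and
$|P'(x)|\ge1$. Define $S(H)$ in the same way with $|P'(x)|<1$. We have
to show that almost every $x\in I$ lies in only finitely many $B(H)$
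and in only finitely many $S(H)$. Put
$$
u(H)=H^{n-1}\Psi(H),\qquad\text{so that}\qquad\sum_Hu(H)<\infty.
$$

\mysection{The case of a big derivative}
Here we treat all values of the constant term of $P$ at once.

\begin{lemma}\label{l:big}
For every real polynomial $R$ of degree at most $n$ and every $\ve>0$,
$$
\big|\{x\in I:\ \dist(R(x),\ZZ)<\ve,\ |R'(x)|\ge1\}\big|\le12n\ve.
$$
\end{lemma}

\begin{proof}
Cut $I$ at the zeros of those of $R'-1$, $R'+1$, $R''$ that do not
vanish identically. This leaves at most $3n$ open intervals. We need
only consider an interval $J$ among them on which $|R'|\ge1$
throughout. On $J$ the function $R'$ is monotonic and of constant
sign. Define $g(R(x))=1/|R'(x)|$ for $x\in J$, and $g=0$ outside
$R(J)$. Then $g$ is monotonic on $R(J)$, $0\le g\le1$ and
$\int g=|J|\le1$. Comparing a monotonic sum with an integral gives
$\sum_{m\in\ZZ}g(m+t)\le\sup g+\int g\le2$ for all $t$. By the
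substitution $y=R(x)$,
$$
\big|\{x\in J:\dist(R(x),\ZZ)<\ve\}\big|
\le\int_{-\ve}^{\ve}\sum_{m\in\ZZ}g(m+t)\,dt\le4\ve.
$$
Summing over $J$ proves the lemma.
\end{proof}

If $P\in P_n^+$ has height $H$, then so does $R=P-a_0$. Hence there
are at most $2n(2H+1)^{n-1}$ possibilities for $R$. Since
(\ref{e:main}) implies $\dist(R(x),\ZZ)<\Psi(H)$, Lemma~\ref{l:big}
gives $|B(H)|\ll u(H)$. The Borel--Cantelli Lemma settles this case.

\mysection{The case of a small derivative}\label{s:small}
If $n=1$, then $|P'|=H(P)\ge1$ for $P\in P_1^+$, and all $S(H)$ are
empty. So let $n\ge2$, and put $\alpha=1/(4n(n+1)^3)$. The following
estimate is proved in the next section. For $q=1$ it is essentially a
special case of \cite[Theorem~1.4]{BKM}.

\begin{theorem}\label{t:2}
Let $\Lambda$ be a subgroup of $P_n$ of finite index $q$, let $Q\ge q$
and let $\ve>0$. Let $E$ be the set of $x\in I$ such that
\begin{equation}\label{e:sys}
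|P(x)|\le\ve,\qquad|P'(x)|\le1,\qquad H(P)\le Q
\end{equation}
for some non-zero $P\in\Lambda$. Then
$|E|\ll(\ve Q^{n-1}/q)^{\alpha}$.
\end{theorem}

Call $H$ {\sl light}\/ if $u(H)\le H^{-\alpha}$, and {\sl heavy}\/
otherwise.

Light heights are taken in blocks. Let $T_m$ be the union of the sets
$S(H)$ over the light $H$ with $2^m\le H<2^{m+1}$. Theorem~\ref{t:2}
with $\Lambda=P_n$, $Q=2^{m+1}$ and $\ve=2^{-m(n-1+\alpha)}$ gives
$$
|T_m|\ll2^{-m\alpha^2}.
$$

Heavy heights are taken one at a time. A polynomial of height $H$ lies
in one of the subgroups $\{P\in P_n:H\text{ divides }a_k\}$,
$0\le k\le n$. Apply Theorem~\ref{t:2} to each of them, with $Q=q=H$
and $\ve=\Psi(H)$. If $H$ is heavy and so large that $u(H)\le1$, we
get
$$
|S(H)|\ll(u(H)/H)^\alpha\le H^{-\alpha}<u(H).
$$

Thus $\sum_m|T_m|+\sum_{H\text{ heavy}}|S(H)|<\infty$. By the
Borel--Cantelli Lemma, almost every $x$ lies in only finitely many
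$S(H)$. Theorem~\ref{t:1} therefore follows from Theorem~\ref{t:2}.

\mysection{Proof of Theorem~\ref{t:2}}\label{s:proof}
We need two standard lemmas, which we include with their proofs. The
first is a weak form of Remez's inequality.

\begin{lemma}\label{l:remez}
Let $f$ be a real polynomial of degree at most $d$, where $d\ge1$. If
$J$ is a bounded interval and $A\subset J$ has positive measure, then
$$
\sup_J|f|\le(d+1)\big(3d\,|J|/|A|\big)^d\,\sup_A|f|.
$$
\end{lemma}

\begin{proof}
Put $\delta=|A|/(3d)$. As $d$ intervals of length $2\delta$ cannot
cover $A$, we can pick $d+1$ points of $A$, one after another, at
mutual distances at least $\delta$. Now apply Lagrange's interpolation
formula with these nodes.
\end{proof}

Given a lattice $\Lambda$ in a Euclidean space, call a subspace $V$
{\sl rational}\/ if it is spanned by vectors of $\Lambda$. Sums and
intersections of rational subspaces are rational. Let $G(V)$ be the
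Gram determinant of a basis of the group $\Lambda\cap V$, with
$G(\{0\})=1$.

\begin{lemma}\label{l:gram}
{\rm(i)} $G(V_1\cap V_2)\,G(V_1+V_2)\le G(V_1)\,G(V_2)$ for all
rational $V_1,V_2$.

{\rm(ii)} For any $c$, only finitely many rational $V$ have
$G(V)\le c$.
\end{lemma}

\begin{proof}
(i) Take a basis $X$ of $\Lambda\cap V_1\cap V_2$ and extend it to
bases $(X,Y)$ of $\Lambda\cap V_1$ and $(X,Z)$ of $\Lambda\cap V_2$.
The Gram determinant of a list of vectors, also written $G$, is the
product of the squared distances from each vector to the span of its
predecessors. Enlarging a span cannot increase such a distance, so
$$
G(X,Y,Z)/G(X,Y)\le G(X,Z)/G(X).
$$
Moreover $G(V_1+V_2)\le G(X,Y,Z)$, because $(X,Y,Z)$ is a basis of a
subgroup of finite index in $\Lambda\cap(V_1+V_2)$.

(ii) The exterior product of a basis of $\Lambda\cap V$ determines
$V$, has squared length $G(V)$, and lies in the lattice
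$\bigwedge^{\dim V}\Lambda$.
\end{proof}

We turn to Theorem~\ref{t:2}. Put
$$
N=n+1,\qquad d=2nN,\qquad\theta=\ve Q^{n-1}/q,\qquad
\eta=\theta^{1/(2N^2)}.
$$
The assertion is that $|E|\ll\eta^{1/d}$. Since $|E|\le1$, we may
assume that $\theta$, and with it $\eta$, is sufficiently small in
terms of $n$ and $I$.

The group $\Lambda$ is a lattice in the $N$-dimensional space of real
polynomials of degree at most $n$. For each $x$, make this space
Euclidean by means of the isomorphism
$$
L_xP=\big(P(x)/\ve,\ P'(x),\ P''(x)/Q,\ \dots,\ P^{(n)}(x)/Q\big)
\in\RR^N.
$$
Write $G_x(V)$ for the resulting value of $G(V)$. For a rational
subspace $V$ of dimension $r$, define
$$
f_V(x)=\eta^{2r^2}G_x(V).
$$
This is a positive polynomial in $x$ of degree at most $2nr\le d$.

\begin{lemma}\label{l:f}
The polynomials $f_V$ have the following properties.
\begin{itemize}
\item[{\rm(a)}] For each $x\in E$ there is a $V$ with $f_V(x)<\eta$,
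and there are only finitely many such $V$.
\item[{\rm(b)}] If $V_1\ne V_2$ have the same dimension, then
$f_{V_1\cap V_2}\,f_{V_1+V_2}\le\eta^4f_{V_1}f_{V_2}$.
\item[{\rm(c)}] $\max_If_V\ge1$ for every $V$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $V$ be the line spanned by a non-zero solution $P\in\Lambda$
of (\ref{e:sys}). All coordinates of $L_xP$ are $\ll1$ in absolute
value, so $f_V(x)\ll\eta^2$, and hence $f_V(x)<\eta$. Finiteness
follows from Lemma~\ref{l:gram}(ii).

(b) Let the common dimension be $r$. The intersection and the sum have
dimensions $r-s$ and $r+s$ with $s\ge1$. Now use Lemma~\ref{l:gram}(i)
and $2(r-s)^2+2(r+s)^2\ge4r^2+4$.

(c) We have $f_{\{0\}}=1$, so let $r\ge1$. Let $F_1,\dots,F_r$ be a
basis of $\Lambda\cap V$ and let
$\Delta=\det(F_i^{(j-1)})_{1\le i,j\le r}$ be its Wronskian. By the
Cauchy--Binet formula, $G_x(V)$ is at least the square of the minor
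formed by the first $r$ coordinates of the vectors $L_xF_i$. That is,
\begin{equation}\label{e:wr}
G_x(V)^{1/2}\ge\frac{|\Delta(x)|}{\ve\,Q^{\max(r-2,\,0)}}.
\end{equation}
The polynomial $\Delta$ is not zero. Indeed, passing to a real basis
of $V$ made of monic polynomials of distinct degrees multiplies
$\Delta$ by a non-zero constant, and the leading coefficient becomes
the Vandermonde determinant of those degrees. Also $\Delta$ has
integer coefficients and degree at most $d$. By the equivalence of
norms in finite dimension, $\max_I|\Delta|\gg H(\Delta)\ge1$.

If $r\le n$, the denominator in (\ref{e:wr}) is at most
$\ve Q^{n-2}\le\theta$, since $n\ge2$ and $Q\ge q\ge1$. If $r=N$, it
equals $q\theta$. In that case the coefficient matrix of the $F_i$ has
determinant $\pm q$, so $|\Delta|=q\cdot1!\,2!\cdots n!\ge q$. In both
cases $\max_IG_x(V)\gg\theta^{-2}$. As $\eta^{2r^2}\ge\theta$, we
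obtain $\max_If_V\gg\theta^{-1}$, which gives (c) for small $\theta$.
\end{proof}

By an {\sl interval of}\/ $V$ we mean a connected component $J$ of the
set $\{x\in I:f_V(x)<1\}$. Such a $J$ is relatively open in $I$, and
$J\ne I$ by (c). Hence $|J|>0$, and $J$ has an endpoint that does not
belong to it. At that endpoint $f_V=1$, so $\sup_Jf_V=1$. Call the
pair $(V,J)$ {\sl marked}\/ if $J$ is an interval of $V$ and
\begin{equation}\label{e:mark}
\sup_Jf_U\ge\eta\quad\text{for every rational subspace }U.
\end{equation}

\smallskip

{\it Claim 1. For each $x\in E$ there is a marked pair $(V,J)$ with
$x\in J$ and $f_V(x)<\eta$.}

Each of the finitely many subspaces in (a) has an interval containing
$x$. Choose $V$ among them so that this interval $J$ is maximal under
inclusion. Suppose that $\sup_Jf_U<\eta$ for some $U$. Then
$f_U(x)<\eta$, so $U$ is one of the subspaces in (a). Its interval
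around $x$ contains the closure of $J$, which is strictly larger than
$J$. This contradicts the choice of $V$.

\smallskip

{\it Claim 2. If $(V_1,J_1)$ and $(V_2,J_2)$ are distinct marked pairs
with $\dim V_1=\dim V_2$, then $J_1\cap J_2=\emptyset$.}

Suppose that the intervals meet, and that $|J_1|\le|J_2|$. Distinct
intervals of one subspace are disjoint, so $V_1\ne V_2$. The set $J_2$
fills at least half of the interval $J_1\cup J_2$, so
Lemma~\ref{l:remez} gives $f_{V_2}\ll1$ on $J_1$. Since $f_{V_1}<1$
there, (b) yields
$$
f_{V_1\cap V_2}\,f_{V_1+V_2}\ll\eta^4\quad\text{on }J_1.
$$
At each point of $J_1$ one of the two factors is therefore
$\ll\eta^2$. So one of them, say $f_U$, is $\ll\eta^2$ on a subset of
$J_1$ of measure at least $|J_1|/2$. By Lemma~\ref{l:remez} again,
$\sup_{J_1}f_U\ll\eta^2$. For small $\eta$ this contradicts
(\ref{e:mark}).

\smallskip

Finally, for a marked pair put $A(V,J)=\{x\in J:f_V(x)<\eta\}$. Since
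$\sup_Jf_V=1$, Lemma~\ref{l:remez} gives $|A(V,J)|\ll\eta^{1/d}|J|$.
These sets cover $E$ by Claim~1. By Claim~2, for each of the
dimensions $1,\dots,N$ the lengths $|J|$ add up to at most $|I|=1$.
Hence
$$
|E|\ll\eta^{1/d}\sum_{(V,J)\text{ marked}}|J|\le N\eta^{1/d}.
$$
This proves Theorem~\ref{t:2}, and with it Theorem~\ref{t:1}.\qed

\mysection{Concluding remarks}
{\sf The role of the index.} Without monotonicity, (\ref{e:sum}) gives
no pointwise bound better than $u(H)\to0$. With $q=1$ alone,
Theorem~\ref{t:2} then saves no power of $H$. In \cite{B05} the saving
is obtained by requiring $|P'(x)|<H^{-\delta}$, and the range
$H^{-\delta}\le|P'(x)|<1$ has to be treated separately. Here the
saving comes from the index. It is available for only one height at a
time, but that is enough, because (\ref{e:sum}) makes the heavy
heights sparse.

\smallskip

{\sf The exponent.} Our $\alpha$ is smaller than the exponent
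$1/((n+1)(2n-1))$ that \cite{BKM} gives for $q=1$. This does not
affect Theorem~\ref{t:1}, since Section~\ref{s:small} works with any
$\alpha>0$.

\end{document}
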